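# Lie algebras without quantum symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** Agore and Militaru attached to a finite-dimensional Lie algebra $L$ a bialgebra $\mathcal A(L)$ and a Hopf algebra $\mathcal H(L)$, universal among the *commutative* ones coacting on $L$. We determine when the word "commutative" can be deleted. In characteristic zero, $\mathcal H(L)$ is universal among all Hopf algebras exactly when $L$, over the algebraic closure, has dimension at most one, is simple, or is the centralizer of a long root vector in a simple Lie algebra not of type A. In characteristic $p\ge5$ we settle the question for all absolutely simple Lie algebras. In characteristic zero, $\mathcal A(L)$ is universal among all bialgebras only when $\dim L\le1$.

## 1. Introduction

Lie algebras are finite-dimensional over a field $k$ of characteristic different from $2$ and $3$. For an associative algebra $H$, put $[a\otimes x,b\otimes y]=[a,b]\otimes xy$ on $L\otimes H$. A *coaction* of a bialgebra $H$ on $L$ is a right comodule structure $\phi:L\to L\otimes H$ with $\phi[a,b]=[\phi a,\phi b]$.

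### Previous results

Agore and Militaru [AM, Theorems 2.11 and 2.13] prove that $\mathcal A(L)$ and $\mathcal H(L)$ are initial among commutative coacting bialgebras and Hopf algebras, respectively. This was extended to algebras over operads in [GMP].

Following Manin and Tambara, Agore, Gordienko and Vercruysse [AGV] construct initial objects among all coacting bialgebras and Hopf algebras, by generators and relations. The construction does not decide whether these are larger than $\mathcal A(L)$ and $\mathcal H(L)$. The closest results I know on that question are the following.

- The support of a group grading on a simple Lie algebra generates an abelian group. This goes back to Patera and Zassenhaus; see [EK].
- The skew-derivation of a Taft algebra acts by zero on a simple Lie algebra over an algebraically closed field of characteristic zero [G].
- A Hopf coaction on a vector space that preserves both the exterior square and a nondegenerate form has commuting coefficients [EGMW].
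- Etingof and Neshveyev [EN] present $\mathcal O_q(\operatorname{Aut}\mathfrak g)$, for complex simple $\mathfrak g$, by invertibility, the bracket relation and the $R$-matrix relation. At $q=1$ the last relation is commutativity.

For complex simple Lie algebras and coactions *assumed* to preserve the Killing form, commutativity can also be read off from Vogel's Casimir eigenvalues [V, LM1]. I claim no novelty for that special case.

### New results

Call $L$ **quantum rigid** if $\mathcal H(L)$ is initial among all Hopf algebras coacting on $L$. Regard exterior and symmetric powers as subspaces of tensor powers, and put
$$R(L)=\Big\{\sum_i D_i\otimes D_i'\in\Lambda^2\operatorname{Der}L:\ \sum_i[D_ia,D_i'b]=0\ \text{ for all }a,b\in L\Big\}.$$

**Theorem A.** *In characteristic zero, the following are equivalent for any Lie algebra $L$.*

(a) *$L$ is quantum rigid.*

(b) *$R(L)=0$.*

(c) *$L\otimes\bar k$ has dimension at most one, or is simple, or is the centralizer $\mathfrak g^e$ of a long root vector in a simple Lie algebra $\mathfrak g$ not of type A.*

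The last family contains the Schrödinger algebra and the algebra $E_{7\frac12}$ of [LM2].

**Theorem B.** *Let $\operatorname{char}k=p\ge5$ and let $L\otimes\bar k$ be simple. Then (a) and (b) are each equivalent to:*

(c′) *$L\otimes\bar k$ is classical, or $p=5$ and it is the five-dimensional Witt algebra.*

As usual, "classical" includes the exceptional types and $\mathfrak{psl}_n$ with $p\mid n$.

**Theorem C.** *In characteristic zero, $\mathcal A(L)$ is initial among all bialgebras coacting on $L$ if and only if $\dim L\le1$.*

Thus the antipode is essential in Theorem A, even for $\mathfrak{sl}_2$. We do not treat non-Lie Leibniz algebras, or non-simple Lie algebras in positive characteristic.

**Corollary D.** *On the Lie algebras in (c) and (c′), every action of a Hopf algebra, of any dimension, factors through a cocommutative Hopf quotient. The support of every group grading on them generates an abelian group.*

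## 2. General facts

Let $\phi$ be a coaction of a Hopf algebra $H$. Its *coefficients* are $t_{\xi,a}=(\xi\otimes1)\phi(a)$ for $\xi\in L^*$ and $a\in L$. They form a matrix $T\in\operatorname{End}L\otimes H$ with inverse $S(T)$. In particular $\phi(L)H=L\otimes H$, and the same holds for any finite-dimensional comodule.

We extend multilinear maps to $H$-valued arguments by multiplying the $H$-components in the order written. Write $m$ for the bracket, $\tau$ for the flip of $L\otimes L$, and $\phi_2$ for the coaction on $L\otimes L$. As observed in [EGMW], the coefficients commute exactly when $\tau$ is colinear, that is, when **both $\Lambda^2L$ and $S^2L$ are subcomodules**.

**Lemma 1.** *$L$ is quantum rigid if and only if every Hopf coaction on $L$ has commuting coefficients.*

*Proof.* Necessity holds because $\mathcal H(L)$ is commutative.

Conversely, an element commuting with the entries of $T$ commutes with those of $T^{-1}$. So the entries of $T^{\pm1}$ generate a commutative subbialgebra $H_0$. The transpose of $S^2(T)$ is inverse to the transpose of $S(T)$, so commutativity gives $S^2(T)=T$. Thus $H_0$ is a Hopf subalgebra, and [AM] gives the required map $\mathcal H(L)\to H_0\subset H$. It is unique because $\mathcal H(L)$, by its universal property, is generated as a Hopf algebra by its coefficients. ∎

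**Lemma 2.** *If $L$ is quantum rigid, then $R(L)=0$.*

*Proof.* Let $\sum D_i\otimes D_i'\in R(L)$. Let $K$ be the free algebra on $x_i,y_i,z$, with $x_i,y_i$ primitive and
$$\Delta z=z\otimes1+1\otimes z+\sum x_i\otimes y_i.$$
This is a connected graded bialgebra, hence a Hopf algebra. Letting $x_i,y_i,z$ act by $D_i,D_i',0$ makes the bracket $K$-linear. So the finite dual $K^\circ$ coacts on $L$, and
$$[t_{\xi,a},t_{\eta,b}](z)=2\sum\xi(D_ia)\eta(D_i'b).$$
By Lemma 1 this always vanishes, so the tensor is zero. ∎

The space $R(L)$ commutes with field extension, and coactions extend to $\bar k$. In Sections 3–6 we may therefore **assume $k$ algebraically closed**. It remains to show that (b) implies (c) or (c′), and that these imply commutativity of coefficients.

Define
$$\mu:L\otimes L\to\operatorname{End}L,\quad \mu(a\otimes b)=\operatorname{ad}a\operatorname{ad}b,\qquad N=N(L)=S^2L\cap\ker\mu.$$
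The formula $\theta(X)=TXT^{-1}$ makes $\operatorname{End}L$ a comodule algebra.

**Lemma 3.** *The maps $\operatorname{ad}$, $\mu$ and $\mu\tau$ are colinear, and $\Lambda^2L\oplus N$ is a subcomodule.*

*Proof.* Preservation of the bracket says $\operatorname{ad}(\phi a)T=T\operatorname{ad}a$. So $\operatorname{ad}$ and $\mu$ are colinear. The Jacobi identity says $\mu\tau=\mu-\operatorname{ad}\circ m$. Finally, $\Lambda^2L\oplus N=\ker(\mu+\mu\tau)$. ∎

## 3. Classical simple Lie algebras

Let $L$ be simple in characteristic zero, or classical simple in characteristic $p\ge5$. The $\mathfrak{sl}_2$-triple $e,h,f$ of the highest root gives a grading $L=L_{-2}\oplus\dots\oplus L_2$. Here $L_2=ke$, $L_{-2}=kf$, and $h$ acts on $L_i$ by $i$.

Let $B$ be the nondegenerate invariant symmetric form with $B(e,f)=1$. We also regard it as a functional on $L\otimes L$. Choose dual bases $e_i,e^i$ and put
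$$\mathbf c=\sum e_i\otimes e^i,\qquad \Omega=\sum\operatorname{ad}e_i\otimes\operatorname{ad}e^i,\qquad U=\Omega(S^2L)\subset S^2L.$$
Let $\iota:L\otimes L\to\operatorname{End}L$ be the isomorphism $\iota(a\otimes b)=aB(b,\cdot)$. Invariance of $B$ gives $\iota\Omega=-\mu$, so $N=S^2L\cap\ker\Omega$. If $h^\vee$ is the dual Coxeter number, then $\mu(\mathbf c)=2h^\vee$ and $\operatorname{tr}\circ\mu=2h^\vee B$.

**Lemma 4.** *If $\operatorname{char}k=0$ or $L=\mathfrak{sl}_2$, then $N=0$. In general, at least one of the following holds:*

(i) *$N\cap\ker B=0$;*

(ii) *$h^\vee\dim L\ne0$ in $k$, and $N\cap U=0$.*

*Proof.* We have $\Omega\mathbf c=-2h^\vee\mathbf c$. In characteristic zero, the standard decomposition of $S^2L$ [V, LM1] shows that the following operator vanishes on $S^2L\cap\ker B$.

| $L$ | operator |
|---|---|
| $\mathfrak{sl}_n$, $n\ge2$ | $(\Omega-2)(\Omega+2)(\Omega+n)$ |
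| $\mathfrak{so}_n$, $n\ge7$ | $(\Omega-2)(\Omega+4)(\Omega+n-4)$ |
| $\mathfrak{sp}_{2n}$, $n\ge2$ | $(\Omega-2)(\Omega+1)(\Omega+n+2)$ |
| $G_2,F_4,E_6,E_7,E_8$ | $(\Omega-2)(\Omega+\nu)$, with $\nu=\frac{10}3,5,6,8,12$ |

Except for $\mathfrak{sl}_n$ with $p\mid n$, the form $B$ is unimodular on the Chevalley lattice over $\mathbb Z_{(p)}$. Its kernel on the symmetric square is then a direct summand, so these identities reduce modulo $p$.

This proves the first assertion. It also proves (i), except for $\mathfrak{psl}_n$ and for:

- $\mathfrak{so}_n$ with $p\mid n-4$, and $\mathfrak{sp}_{2n}$ with $p\mid n+2$;
- $G_2$ and $F_4$ with $p=5$.

In these four cases $(h^\vee,\dim L)$ is congruent to $(2,6)$, $(-1,6)$, $(4,14)$, $(9,52)$, respectively. So $h^\vee\dim L\neq0$ and $S^2L=k\mathbf c\oplus(S^2L\cap\ker B)$. Zero is a simple root of the polynomial in the table, which gives (ii).

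Finally, let $L=\mathfrak{psl}_n$ with $p\mid n$. Lift an element of $N\cap\ker B$ to $s=\sum a_i\otimes b_i\in S^2\mathfrak{sl}_n$. Put $u=\sum a_ib_i$, so that $\operatorname{tr}u=0$. The map
$$z\mapsto\sum[a_i,[b_i,z]]=uz+zu-2\sum a_izb_i$$
on $\mathfrak{gl}_n$ sends $\mathfrak{sl}_n$ to scalars. It therefore equals $z\mapsto\operatorname{tr}(yz)1+\operatorname{tr}(z)w$ for some matrices $y,w$. With $P=\sum E_{ij}\otimes E_{ji}$, this means
$$2s=u\otimes1+1\otimes u-P(y\otimes1+1\otimes w).$$
Taking the trace in the second factor gives $y+w=0$. Symmetry of $s$ shows that $y-w$ is scalar. Hence $2s=u\otimes1+1\otimes u$, which is zero in $L\otimes L$. So (i) holds. ∎

**Lemma 5.** *Let $F\subset\operatorname{End}L$ be the span of products of one, two or three inner derivations. Then $\iota^{-1}F=\Lambda^2L\oplus U$.*

*Proof.* The space $F$ is spanned by symmetrized products. Those of length two span $\iota U$, and those of odd length are skew-adjoint. So it suffices to prove $\Lambda^2L\subset\iota^{-1}F$.

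Let $E,X,Y$ be the inner derivations of $e,x,y$. Then $E^2=-2\iota(e\otimes e)$. Reordering factors changes a product by shorter products, so
$$-2\iota(XYe\otimes e-e\otimes XYe)=XYE^2-E^2YX\in F.$$
Now $[L,e]$ contains $h$, $L_1$ and $e$. Hence $[L,[L,e]]$ contains the nonzero ideal $\sum_{i\ne0}(L_i+[L_i,L_{-i}])$, and equals $L$. Thus $e\wedge L\subset\iota^{-1}F$.

Since $F$ is an $L$-submodule, $\{a:a\wedge L\subset\iota^{-1}F\}$ is an ideal. It contains $e$, so it is $L$. ∎

The next lemma is known (see [DZ]); we include a short proof.

**Lemma 6.** *If $L\ne\mathfrak{sl}_2$, a symmetric bilinear form $\beta$ satisfying*
$$\beta([a,b],c)+\beta([b,c],a)+\beta([c,a],b)=0$$
*is zero.*

*Proof.* Let $\mathfrak t$ be the standard Cartan subalgebra. Choose root vectors with $B(e_\alpha,e_{-\alpha})=1$. The identity on $\mathfrak t\times\mathfrak t\times ke_\delta$ gives $\beta(e_\delta,\cdot)|_{\mathfrak t}=\lambda_\delta\delta$ for a scalar $\lambda_\delta$. For $t\in\mathfrak t$ we also have
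$$(\alpha-\gamma)(t)\,\beta(e_\alpha,e_\gamma)+\beta([e_\alpha,e_\gamma],t)=0.\tag{1}$$

If $\gamma\ne\pm\alpha$, these roots are independent on $\mathfrak t$, since their Cartan determinant lies in $\{1,2,3,4\}$. Hence $\beta(e_\alpha,e_\gamma)=0$, and $\lambda_{\alpha+\gamma}=0$ whenever $\alpha+\gamma$ is a root. Every root $\delta$ is such a sum. The identity for $e_\alpha,e_\gamma,e_\delta$ then gives $\beta(e_\delta,e_\delta)=0$.

Put $b_\alpha=\beta(e_\alpha,e_{-\alpha})$ and $t_\alpha=[e_\alpha,e_{-\alpha}]$. By (1), $\beta(t_\alpha,t_\gamma)=-2b_\alpha(\alpha,\gamma)$. Symmetry and irreducibility of the root system show that all $b_\alpha$ equal one scalar $b$. Three roots with sum zero give $3b=0$. So $\beta=0$. ∎

**Proposition 7.** *$L$ is quantum rigid.*

*Proof.* Let $\phi$ be a Hopf coaction. The identity $B([a,b],c)=B(a,[b,c])$ does not reorder its arguments, so it holds on $L\otimes H$. Therefore $B(\phi a,\phi b)$ is an $H$-valued invariant form. By Schur's lemma it equals $B(a,b)d$ for some $d\in H$. In particular, $\ker B$ is a subcomodule.

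Suppose that $h^\vee\dim L\ne0$. By Lemma 3, $\mu(\phi_2\mathbf c)=2h^\vee\cdot1$. Taking traces gives $2h^\vee(\dim L)d=2h^\vee\dim L$, so $d=1$. Let $T^t$ be obtained by taking $B$-adjoints in the factor $\operatorname{End}L$. Then $T^tT=1$, so $T^t=T^{-1}$. Since $\iota(\phi_2v)=T\iota(v)T^t$, the map $\iota$ is colinear. By Lemmas 3 and 5,
$$U=\iota^{-1}\operatorname{im}(\mu+\mu\tau)\quad\text{and}\quad\Lambda^2L\oplus U\quad\text{are subcomodules.}\tag{2}$$

Now intersect $\Lambda^2L\oplus N$ with $\ker B$ in case (i) of Lemma 4, or with $\Lambda^2L\oplus U$ in case (ii). In either case we find that $\Lambda^2L$ is a subcomodule.

If $L=\mathfrak{sl}_2$, then $S^2L=U$ is a subcomodule by (2). Otherwise, apply the colinear map $m\otimes1+1\otimes m$ to the subcomodule
$$\Lambda^3L=(\Lambda^2L\otimes L)\cap(L\otimes\Lambda^2L).$$
The image is spanned by the tensors $\sum_{\rm cyc}([a,b]\otimes c+c\otimes[a,b])$. By Lemma 6 these span $S^2L$. So $S^2L$ is a subcomodule too. ∎

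## 4. Centralizers of long root vectors

In this section and the next, $\operatorname{char}k=0$. Let $\mathfrak g$ be simple and not of type A, graded as in Section 3. Then $\mathfrak g_0=\mathfrak s\oplus kh$ with $\mathfrak s$ semisimple, and $V=\mathfrak g_1$ is a faithful irreducible $\mathfrak s$-module. Moreover
$$\mathfrak g^e=\mathfrak s\oplus V\oplus ke,\qquad [u,v]=\omega(u,v)e\quad(u,v\in V),$$
where $\omega$ is an invariant symplectic form. The pairs $(\mathfrak s,V)$ are well known:

| $\mathfrak g$ | $\mathfrak s$ | $V$ |
|---|---|---|
| $\mathfrak{sp}_{2n+2}$, $n\ge1$ | $\mathfrak{sp}_{2n}$ | $k^{2n}$ |
| $\mathfrak{so}_{n+4}$, $n\ge3$ | $\mathfrak{sl}_2\oplus\mathfrak{so}_n$ | $k^2\otimes k^n$ |
| $G_2$ | $\mathfrak{sl}_2$ | $S^3k^2$ |
| $F_4$ | $\mathfrak{sp}_6$ | $\Lambda^3_0k^6$ |
| $E_6$ | $\mathfrak{sl}_6$ | $\Lambda^3k^6$ |
| $E_7$ | $\mathfrak{so}_{12}$ | half-spin |
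| $E_8$ | $E_7$ | $56$-dimensional |

For a symplectic or orthogonal space $V$, let $\operatorname{Sym}V$ denote the space of self-adjoint operators.

**Lemma 8.** *Let $\mathfrak s\subset\mathfrak{sp}(V)$ be semisimple and irreducible. The squares $a^2$, $a\in\mathfrak s$, span $\operatorname{Sym}V$ if and only if $(\mathfrak s,V)$ is in the table.*

*Proof.* Let $Q$ be the span of the squares. It is a submodule of $\operatorname{Sym}V\cong\Lambda^2V$, and contains the Casimir operator, a nonzero scalar.

Suppose first that $\mathfrak s$ is simple. If $Q=\operatorname{Sym}V$, then $\dim\Lambda^2V\le\dim S^2\mathfrak s$, so $\dim V\le\dim\mathfrak s+1$. By the classification of irreducible modules satisfying this bound [SK, §3], the symplectic ones are those in the table and the spin modules of $\mathfrak{so}_{11}$ and $\mathfrak{so}_{13}$. The square of a bivector in a Clifford algebra lies in $k\oplus\Lambda^4k^n$. So these two spin modules have $\dim Q\le331<496$ and $\dim Q\le716<2016$, and are excluded.

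Conversely, for simple $\mathfrak s$ in the table, $\Lambda^2V/k$ is irreducible or zero. For the five exceptional rows its dimensions are $5,90,189,495,1539$. If $\dim V>2$, a generic Cartan element has non-scalar square. Hence $Q=\operatorname{Sym}V$.

If $\mathfrak s$ is not simple, write $\mathfrak s=\mathfrak s_1\oplus\mathfrak s_2$ and $V=V_1\otimes V_2$, with $V_1$ symplectic and $V_2$ orthogonal of dimension at least three. Let $Q_i$ be the span of the squares from $\mathfrak s_i$. Then
$$\operatorname{Sym}V=(\operatorname{Sym}V_1\otimes\operatorname{Sym}V_2)\oplus(\mathfrak{sp}(V_1)\otimes\mathfrak{so}(V_2)),$$
$$Q=(Q_1\otimes1+1\otimes Q_2)\oplus(\mathfrak s_1\otimes\mathfrak s_2).$$
Equality forces $\dim V_1=2$ and $\mathfrak s_2=\mathfrak{so}(V_2)$. In that case $Q_2=\operatorname{Sym}V_2$, so equality holds. ∎

**Lemma 9.** *Let $(\mathfrak s,V)$ be in the table.*

(i) *If $\sum a_i\otimes v_i\in\mathfrak s\otimes V$ satisfies $\sum[a_i,b]v_i=0$ for all $b\in\mathfrak s$, then it is zero.*

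(ii) *If a linear map $g:\mathfrak s\to V$ satisfies $a\,g(b)=b\,g(a)$ for all $a,b$, then $g=0$.*

*Proof.* Let $b_j,b^j$ be dual bases for the Killing form of $\mathfrak s$. The tensor $\sum_j b^j\otimes[a,b_j]$ is antisymmetric. Hence, as operators on $V$,
$$\sum_j b^j[a,b_j]=\tfrac12\sum_j[b^j,[a,b_j]]=-\tfrac12a.$$

(i) By this identity, the hypothesis implies $\sum a_iv_i=0$. Put $n=\sum(a_i\otimes v_i+v_i\otimes a_i)$. As an operator on $\mathfrak g$,
$$\mu(n)=2\sum\operatorname{ad}v_i\operatorname{ad}a_i=2\sum\operatorname{ad}a_i\operatorname{ad}v_i.$$
The first expression kills $\mathfrak g_0$, and the second kills $\mathfrak g_1$ and $\mathfrak g_2$. Being self-adjoint of degree one, $\mu(n)$ also kills $\mathfrak g_{-1}$ and $\mathfrak g_{-2}$. So $n\in N(\mathfrak g)$, which is zero by Lemma 4.

(ii) By the same antisymmetry, $\sum b_j\otimes g(b^j)$ satisfies the hypothesis of (i). ∎

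**Proposition 10.** *$L=\mathfrak g^e$ is quantum rigid.*

*Proof.* Let $\phi$ be a Hopf coaction.

**Step 1: triangular form.** The center $ke=\ker\operatorname{ad}$ is a subcomodule. Put $\mathfrak n=V\oplus ke$. Every invariant bilinear form $\beta$ on $L$ vanishes on $\mathfrak n\times L$, for the following reasons.

- Since $L$ is perfect, $\beta(e,L)=\beta(L,e)=0$.
- The symplectic module $V$ is not a summand of $\mathfrak s$, so $\beta(V,\mathfrak s)=0$.
- We have $\beta(V,V)=\beta([\mathfrak s,V],V)=\beta(\mathfrak s,ke)=0$.

Let $\kappa$ be the pullback of the Killing form of $L/\mathfrak n$. The $H$-valued form $\kappa(\phi x,\phi y)$ is invariant, so $\kappa(\phi\mathfrak n,\phi L)=0$. Since $\phi(L)H=L\otimes H$, it follows that $\mathfrak n$ is a subcomodule.

For $a\in\mathfrak s$ and $v\in V$, write
$$\phi(a)\equiv\phi_0(a)+\phi_1(a)\pmod{e\otimes H},\qquad \phi(v)=\psi(v)+e\otimes\chi(v),$$
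with $\phi_0(a)\in\mathfrak s\otimes H$ and $\phi_1(a),\psi(v)\in V\otimes H$. The matrix $T_V$ of $\psi$ is invertible, because $\mathfrak n/ke$ is a comodule. Applying $\phi$ to $[a,v]$, $[v,a]$ and $[a,a]$ gives
$$\phi_0(a)=T_VaT_V^{-1},\tag{3}$$
$$\chi(av)=\omega(\phi_1a,\psi v)=-\omega(\psi v,\phi_1a),\tag{4}$$
$$\omega(\phi_1a,\phi_1a)=0.\tag{5}$$

Let $A$ be the algebra generated by the coefficients of $\phi_1$ and the entries of $T_V^{\pm1}$. By (3) it contains the coefficients of $\phi_0$. Since $L$ is perfect and $e$ is central, it contains all coefficients of $\phi$. We show that $A$ is commutative.

**Step 2: the coefficients of $\phi_0$ are central in $A$.** The space $N(L)$ is graded. Let $n=\sum(a_i\otimes v_i+v_i\otimes a_i)$ be an element of its degree-one part. Then $\mu(n)V=0$ gives $\sum a_iv_i=0$. Next, $\mu(n)\mathfrak s=0$ gives $\sum[a_i,b]v_i=0$ for all $b$. So $n=0$ by Lemma 9(i).

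Consequently, for $\xi\in\mathfrak s^*$ and $\eta\in V^*$, extended by zero to $L$, the functional $\xi\otimes\eta+\eta\otimes\xi$ kills $\Lambda^2L\oplus N$. Apply it to $\phi_2(x\otimes y-y\otimes x)$. Lemma 3 gives
$$[t_{\xi,x},t_{\eta,y}]=[t_{\xi,y},t_{\eta,x}]\qquad(x,y\in L).\tag{6}$$

Fix $\xi$, and for $a\in\mathfrak s$ let $\delta_a=[t_{\xi,a},\cdot\,]$, a derivation of $A$. Since $t_{\xi,v}=0$ for $v\in V$, equation (6) gives
$$\delta_aT_V=0,\qquad \delta_a\phi_1(b)=\delta_b\phi_1(a).$$
By (4), $\delta_a\chi(bv)=\delta_b\chi(av)$. Writing $\delta_a\chi=\omega(g(a),\cdot)$ with $g(a)\in V\otimes A$, we get $b\,g(a)=a\,g(b)$. So $g=0$ by Lemma 9(ii). Now (4) and invertibility of $T_V$ give $\delta_a\phi_1=0$. Hence $\delta_a=0$.

**Step 3: conclusion.** Let $C$ be the center of $A$. Commutativity can be checked after localizing at each maximal ideal of $C$, so replace $A$ and $C$ by such localizations.

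The algebra $\operatorname{End}V$ is generated by $\mathfrak s$. By (3) and Step 2, conjugation by $T_V$ maps it into $\operatorname{End}V\otimes C$. The Skolem–Noether theorem over the local ring $C$ gives
$$T_V=\gamma u,\qquad\gamma\in GL(V\otimes C),\quad u\in A^\times.$$
Equation (4) becomes $\omega(\phi_1a,\gamma v)u=u\,\omega(\phi_1a,\gamma v)$. So $u$ commutes with the coefficients of $\phi_1$.

Applying $\phi$ to $[v,v']=\omega(v,v')e$ shows that $\omega(\gamma v,\gamma v')=\lambda\omega(v,v')$ for some $\lambda\in C^\times$. Define $w\in V\otimes A$ by $\chi(v)=-\lambda\omega(w,v)u$. Then (4) gives $\phi_1(a)=\gamma aw$, and (5) gives $\omega(w,a^2w)=0$.

By Lemma 8, $\omega(w,Xw)=0$ for all $X\in\operatorname{Sym}V$. The forms $\omega(\cdot,X\cdot)$ are all the alternating forms on $V$, so the coordinates of $w$ commute. Hence the coefficients of $\phi_1$ commute, and $A$ is commutative. ∎

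## 5. Proof of Theorem A

Lemma 2 gives (a)⇒(b). Propositions 7 and 10 give (c)⇒(a), the case $\dim L\le1$ being trivial.

Assume $R(L)=0$ and $\dim L\ge2$, and let $Z$ be the center. Then
$$[DL,D'L]=0\ \Longrightarrow\ D,D'\text{ are linearly dependent}\qquad(D,D'\in\operatorname{Der}L),\tag{7}$$
because in that situation $D\otimes D'-D'\otimes D\in R(L)$.

So $L$ is nonabelian, and $\dim\operatorname{ad}L\ge2$. Every linear map $L/[L,L]\to Z$ defines a derivation with central image. By (7), **either $Z=0$ or $L$ is perfect**.

**Noncentral ideals $I,J$ satisfy $[I,J]\ne0$.** Otherwise (7) gives $I+Z=J+Z=kx+Z$ for a noncentral $x$, and $L$ acts on $(kx+Z)/Z$ by a character $\lambda$.

- If $L$ is perfect, then $\lambda=0$. So $[L,x]=[[L,L],x]=0$, a contradiction.
- If $Z=0$, then $\ker\lambda$ has codimension one and commutes with $I$. By (7) it equals $kx$. Then $\dim L=2$ and all inner derivations have image in $kx$, contradicting (7).

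Let $L=\mathfrak s\ltimes\mathfrak n$ be a Levi decomposition. If $\mathfrak n$ is central, the two facts just proved show that $L$ is simple.

Suppose $\mathfrak n$ is not central. The last nonzero term of its derived series is an abelian ideal, hence central. So $Z\ne0$, $L$ is perfect, and $\mathfrak n$ is nilpotent. The preimage of the center of $\mathfrak n/Z$ is a noncentral ideal commuting with $[\mathfrak n,\mathfrak n]$. Hence $[\mathfrak n,\mathfrak n]\subset Z$. Write $\mathfrak n=V\oplus Z$ as an $\mathfrak s$-module. Perfectness gives $Z=[V,V]$.

For irreducible submodules $V_1,V_2\subset V$, the ideals $V_i+Z$ are noncentral. So $[V_1,V_1]\ne0$ and $[V_1,V_2]\ne0$. Thus $V_1$ has an invariant symplectic form $\omega$, and there is an isomorphism $j:V_1\to V_2$. By Schur's lemma there is $z\in Z$ with
$$[u,jv]=\omega(u,v)z=[ju,v]\qquad(u,v\in V_1).$$
If $V_1\ne V_2$ and $u\ne0$, then $\operatorname{ad}u\wedge\operatorname{ad}ju$ is a nonzero element of $R(L)$. Indeed, on $a,b\in\mathfrak s$ it gives $[au,jbu]-[jau,bu]=0$, and it gives zero if either argument lies in $\mathfrak n$.

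Hence $V$ is irreducible and $\dim Z=1$. The kernel of $\mathfrak s$ on $V$ is an ideal commuting with $\mathfrak n$, so it is zero.

Suppose the squares $a^2$ do not span $\operatorname{Sym}V$. By duality, some nonzero $\sum u_i\otimes v_i\in\Lambda^2V$ satisfies $\sum\omega(au_i,av_i)=0$ for all $a\in\mathfrak s$. The form $\sum\omega(au_i,bv_i)$ is symmetric in $a,b$, so it vanishes. Then $0\ne\sum\operatorname{ad}u_i\otimes\operatorname{ad}v_i\in R(L)$, a contradiction. By Lemma 8, $L\cong\mathfrak g^e$. ∎

## 6. Proofs of Theorem B and Corollary D

**(b) implies (c′).** By the Block–Wilson–Strade–Premet classification [PS, St], a nonclassical simple $L$ is of filtered Cartan type or is a Melikian algebra. Its natural filtration
$$L=L_{(-q)}\supset\dots\supset L_{(s)}\supsetneq L_{(s+1)}=0$$
has $L_{(s-1)}\ne L_{(s)}$. The depth $q$ and height $s$ are as follows [St].

| type | $W(r;\underline n)$ | $S,H$ | $K$ | Melikian |
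|---|---|---|---|---|
| $q$ | $1$ | $1$ | $2$ | $3$ |
| $s$ | $\sum_i(p^{n_i}-1)-1$ | $\ge2p-5$ | $\ge4p-7$ | $\ge23$ |

So $s\ge2q+2$, except for $W(1;\underline1)$ with $p=5$. Outside that case, choose independent $x\in L_{(s)}$ and $y\in L_{(s-1)}$. Then
$$[[x,L],[y,L]]\subset L_{(2s-1-2q)}=0,$$
so $0\ne\operatorname{ad}x\wedge\operatorname{ad}y\in R(L)$.

In view of Lemma 2 and Proposition 7, only the Witt algebra remains.

**The Witt algebra is quantum rigid for $p=5$.** Identify $L$ with $O=k[x]/(x^5)$, with $[a,b]=ab'-a'b$. With $\partial=d/dx$, we have $\operatorname{End}L=\bigoplus_{i=0}^4O\partial^i$ and
$$\operatorname{ad}a=a\partial-a',\qquad\mu(a\otimes b)=ab\,\partial^2-a'b\,\partial+a'b'-ab''.$$
In particular, $\mu(ax^2\otimes1-2ax\otimes x+a\otimes x^2)=-4a$. The image of $\mu$ also contains $\operatorname{ad}L$. So it equals $\mathcal D=O+O\partial+O\partial^2$, and $\mathcal D$ is a subcomodule for any Hopf coaction.

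Comparing orders gives $O=\{P\in\operatorname{End}L:P\mathcal D\subset\mathcal D\}$. Since $\theta(\mathcal D)H=\mathcal D\otimes H$, it follows that $\theta(O)\subset O\otimes H$.

Put $X=\theta(x)$ and $Y=\phi(1)$, both in $H[x]/(x^5)$. Then $\phi(x^i)=X^iY$ and $\theta(\partial)=\operatorname{ad}Y=Y\partial-Y'$. Applying $\theta$ to $\operatorname{ad}x=x\partial-1$ and to $\partial x-x\partial=1$ gives
$$X'Y=1,\qquad XY=YX,\qquad YX'+XY'-Y'X=1.$$
Differentiating the second equation and substituting in the third gives $YX'=1$. So $Y=(X')^{-1}$, and $X$ commutes with $X'$.

Next, $\phi[1,1]=0$ gives $YY'=Y'Y$. Since $Y'=-YX''Y$, the element $X'$ commutes with $X''$. Differentiating these two commutation relations shows that $X$ commutes with $X''$, $X'''$ and $X^{(4)}$.

By Taylor's formula $X(y)=\sum_{i\le4}X^{(i)}(x)(y-x)^i/i!$, the elements $X(x)$ and $X(y)$ commute in $H[x,y]/(x^5,y^5)$. Thus the coefficients of $X$ commute. The coefficients of $Y=(X')^{-1}$ then commute with them and with each other. So all coefficients of $\phi$ commute. ∎

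**Proof of Corollary D.** If $K$ acts on $L$, then $K^\circ$ coacts. By the proof of Lemma 1, the coefficients lie in a commutative Hopf subalgebra $H_0\subset K^\circ$. Its annihilator in $K$ is a Hopf ideal that kills $L$, with cocommutative quotient. For a $G$-grading, the elements of the support are coefficients of a $kG$-coaction, so they commute. ∎

## 7. Proof of Theorem C

Let $\mathcal B(L)$ be the free algebra on symbols $t_{\xi,a}$, bilinear in $\xi$ and $a$, modulo the relations expressing $\phi[a,b]=[\phi a,\phi b]$. It is the initial coacting bialgebra [AGV], and $\mathcal A(L)$ is its abelianization. It is commutative if $\dim L\le1$.

For $\dim L\ge2$ we may extend scalars to $\bar k$. We need a bracket-preserving map $L\to L\otimes A$, for some algebra $A$, with noncommuting coefficients. This exists if $L$ is not quantum rigid. Otherwise, by Theorem A, $L$ retracts onto a simple subalgebra. So we may assume that $L$ is simple, and use the notation of Section 3.

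For a multilinear form $\Theta=\sum\xi_1\otimes\dots\otimes\xi_n$, write
$$t(\Theta;a_1,\dots,a_n)=\sum t_{\xi_1,a_1}\cdots t_{\xi_n,a_n}.$$
Define $A$ by the relations
$$t(\xi\circ m;a,b)=t_{\xi,[a,b]},\qquad t(B;a,b)=B(a,b).\tag{8}$$
We find a basis of $A$ using Bergman's diamond lemma [B].

Identify $L^*$ with $L$ by $B$. Choose a homogeneous basis containing $e,h,f$, and order it so that higher degree means larger. The *row word* of a monomial $t_{\xi_1,a_1}\cdots t_{\xi_n,a_n}$ in basis elements is $\xi_1\cdots\xi_n$. Partially order monomials by length, and then lexicographically by row word.

**Leading words.** The forms in (8) span the graded space $P=\iota^{-1}(k+\operatorname{ad}L)$. The leading words of its homogeneous elements are as follows, where $L_i$ stands for a basis letter of degree $i$.

| degree | $2$ | $1$ | $0$ | $-1$ | $-2$ |
|---|---|---|---|---|---|
| $L\ne\mathfrak{sl}_2$ | $eh$ | $eL_{-1}$ | $ef$ or $L_1L_{-1}$ | $L_1f$ | $hf$ |
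| $L=\mathfrak{sl}_2$ | $eh$ | none | $ef$ or $hh$ | none | $hf$ |

To check this, note that the first letter is the largest one occurring in the image of the corresponding operator. In degree $1$, use nondegeneracy of $L_1\times L_1\to L_2$. In degree $-1$, use injectivity of $\operatorname{ad}e$ on $L_{-1}$.

In degree $0$ with $L\ne\mathfrak{sl}_2$, suppose that $\lambda+\operatorname{ad}x$ kills $L_1$ and $L_2=[L_1,L_1]$. Then $2\lambda=\lambda$, so $\lambda=0$. Hence $x$ centralizes $L_1$, and by duality $L_{-1}$. These generate $L$, so $x=0$.

An echelon basis of $P$ turns (8) into a reduction system. Its ambiguities have row word $ehf$ if $L\ne\mathfrak{sl}_2$, and row words $ehf,ehh,hhf,hhh$ if $L=\mathfrak{sl}_2$.

**Resolving the ambiguities.** The space $(P\otimes L)\cap(L\otimes P)$ contains the alternating form
$$B([a,b],c)=B(a,[b,c]).$$
For $\mathfrak{sl}_2$ it also contains the forms
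$$\xi\big([[a,b],c]+2B(a,b)c\big)=\xi\big([a,[b,c]]+2B(b,c)a\big),\qquad\xi\in L^*.$$
Setting $a=b=c$ shows that, together with the first form, these span a four-dimensional space.

The leading word of any nonzero element of this intersection is the row word of an ambiguity. By counting, each such row word is the leading word of some linear combination $\Theta$ of the displayed forms.

Apply (8) to $t(\Theta;a,b,c)$, starting either with the first two factors or with the last two. The displayed identities say that the results agree. Every reduction used in either calculation, except the one at the leading monomial, occurs at a smaller monomial. So each ambiguity is resolvable relative to the order.

By the diamond lemma, the irreducible monomials form a basis of $A$. Since $ff$ is not a leading word, $t_{f,e}t_{f,h}$ and $t_{f,h}t_{f,e}$ are distinct basis elements. Hence $A$, and therefore $\mathcal B(L)$, is noncommutative. ∎
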